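\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathcal{C}}
\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\ord}{ord}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}{Example}

\begin{document}

\title{Lattice coverings and a dimension count}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cremona and Koymans bounded the size of an irredundant covering
of~$\Z^2$ by sublattices from below, in terms of the least common
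multiple of the indices. We give a short, self-contained proof of
their theorem in its strong form, which counts the indices not
dividing a given integer. The proof describes lattices by $p$-adic
digits, and then uses the fact that a homogeneous linear system with
more unknowns than equations has a nonzero solution.
\end{abstract}

\maketitle

\section{Introduction}
How many subgroups of finite index are needed to cover~$\Z^2$, if none
of them is superfluous and the least common multiple of their indices
is given? This question was answered by Cremona and
Koymans~\cite{CK}. The purpose of this note is to obtain their answer
from a single dimension count.

As in~\cite{CK}, the word \emph{lattice} means a subgroup of finite
index in~$\Z^2$. We write $N_L=[\Z^2:L]$ for the index of a
lattice~$L$. Two further pieces of terminology are needed for the
statement.

\begin{definition}
A \emph{covering} is a finite set~$\C$ of lattices with union~$\Z^2$.
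It is \emph{irredundant} if the union of each proper subset of~$\C$ is
smaller than~$\Z^2$. We put $\lcm(\C)=\lcm\{N_L: L\in\C\}$.
\end{definition}

\begin{definition}
For a positive integer with prime factorization
$N=\prod_{i=1}^t p_i^{e_i}$, put
\[
G(N)=t+\sum_{i=1}^{t}e_i(p_i-1).
\]
\end{definition}

\begin{maintheorem}[Cremona--Koymans; Theorem~\ref{thm:main} below]
\label{thm:A}
Suppose that $\C$ is an irredundant covering with $\lcm(\C)=N$. For
each divisor $D\ne N$ of~$N$, at least $1+G(N)-G(D)$ lattices in~$\C$
have index not dividing~$D$. Moreover $|\C|\ge 1+G(N)$.
\end{maintheorem}

The last assertion is~\cite[Theorem~B]{CK}, and the assertion for
general~$D$ is the stronger form proved in~\cite[Section~6]{CK}. The
proof there is an induction on the number of primes dividing~$N$. It
first treats one prime at a time, counting lattices with no primitive
vector in common. It then restricts the covering to each of a family
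of sublattices of prime power index, transports the results back
to~$\Z^2$, extracts irredundant subcoverings, and adds up the bounds
for these along a chain of divisors of~$N$.

None of these steps occurs here. We identify $G(N)-G(D)$ as the
dimension of a real vector space, on which each lattice of index not
dividing~$D$ defines a linear form. If there were too few such
lattices, all the forms would be nonpositive at some nonzero element
of the space. That element tells us how to write down a vector
of~$\Z^2$ which is not covered. The argument handles all primes and
all~$D$ at once, and it relies on no result of~\cite{CK} or of the
other works cited below.

Theorem~\ref{thm:A} is the homogeneous counterpart of a theorem of
Simpson~\cite{Simpson} on the covering systems of congruences of
Erd\H{o}s~\cite{Erdos}; see~\cite{Balister} for a survey of that
subject. Viewing residue classes as boxes in a product of finite sets
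is the method of Berger, Felzenbaum and Fraenkel~\cite{BFF}, explained
in~\cite{Zeilberger}, and our digits adapt it to the projective line.
A version of Simpson's theorem for boxes is proved by Balister,
Bollob\'as, Morris, Sahasrabudhe and Tiba~\cite[Theorem~A.1]{BBMST},
again by induction over irredundant subcoverings. For products of
two-element sets, the bound on the total number of boxes is Tarsi's
lemma on minimally unsatisfiable formulas. Aharoni and Linial~\cite{AL}
proved that lemma by matching theory, and
Kullmann~\cite[Section~1.9.3]{Kullmann2} extended it to larger sets,
also by means of matchings. Our proof needs neither an induction nor a
matching theorem.

Section~\ref{sec:digits} defines the digits of a primitive vector and
establishes the two properties of them that we use.
Section~\ref{sec:bound} proves Theorem~\ref{thm:A}, and then records
its sharpness and two consequences. In Section~\ref{sec:congruences}
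we point out that the same argument proves Simpson's theorem and its
version for boxes. The classification results of~\cite{CK} are not
considered here.

\subsection{Acknowledgements}
The idea of reading a partial assignment from the signs of a solution
to a linear system, and completing it by minimality, is borrowed. It
is how Seymour~\cite{Seymour} showed that a minimal
non-$2$-colourable hypergraph has at least as many edges as vertices,
and it underlies the \emph{linear autarkies} of Boolean formulas
studied by Kullmann~\cite{Kullmann1}. Our contribution is to carry it
over to digits with more than two values, by using functions of sum
zero, and to apply it to lattices.

\section{Digits of primitive vectors}
\label{sec:digits}
Throughout, $p$ denotes a prime and $q$ a prime power greater
than~$1$. Thus ``for all $q\mid M$'' refers to all the prime power
divisors of~$M$, not only the maximal ones.

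A vector $(x,y)\in\Z^2$ is \emph{primitive} if $\gcd(x,y)=1$. Every
vector is an integer multiple of a primitive one. Hence, as observed
in~\cite{CK}, a set of lattices which is not a covering misses some
primitive vector. In particular each member of an irredundant covering
contains a primitive vector, namely one missed by the other members.

Define sets of digits by
\[
S_p=\{0,1,\dots,p-1,\infty\},\qquad
S_{p^k}=\{0,1,\dots,p-1\}\quad(k\ge2).
\]
Since $p+(e-1)(p-1)=1+e(p-1)$, we have
\begin{equation}\label{eqn:G}
G(N)=\sum_{q\mid N}\bigl(|S_q|-1\bigr).
\end{equation}

\begin{definition}
Given a primitive vector $v=(x,y)$ and a prime~$p$, let $t=x/y$ if
$p\nmid y$, and $t=y/x$ if $p\mid y$. Then $t$ is a $p$-adic integer,
with an expansion
\[
t=t_1+t_2p+t_3p^2+\cdots\qquad(0\le t_k<p).
\]
The \emph{digit} of~$v$ at~$p^k$ is $\delta_{p^k}(v)=t_k\in S_{p^k}$,
with one exception: when $p\mid y$, so that $t_1=0$, we set
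$\delta_p(v)=\infty$.
\end{definition}

\begin{lemma}\label{lem:digits}
\begin{enumerate}[(i)]
\item Let $L$ be a lattice containing a primitive vector~$v$. A
  primitive vector~$w$ lies in~$L$ if and only if
  $\delta_q(w)=\delta_q(v)$ for all $q\mid N_L$.
\item Let $N>1$, and choose any $a_q\in S_q$ for each $q\mid N$. Then
  some primitive vector~$w$ has $\delta_q(w)=a_q$ for all $q\mid N$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $v=(x,y)$ and $w=(x',y')$ write $v\wedge w=xy'-x'y$. We first
check that, for primitive $v,w$ and $M\ge1$,
\begin{equation}\label{eqn:wedge}
M\mid v\wedge w\iff \delta_q(v)=\delta_q(w)\text{ for all }q\mid M.
\end{equation}
We may assume that $M=p^e$ with $e\ge1$. If $p$ divides exactly one of
$y$ and~$y'$, then both sides are false. Otherwise, let $t,t'$ be the
$p$-adic integers attached to $v,w$. Then $v\wedge w$ equals
$yy'(t-t')$ if $p\nmid yy'$, and $xx'(t'-t)$ if $p$ divides both $y$
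and~$y'$. In each case the factor in front is prime to~$p$, so both
sides say that $t\equiv t'\pmod{p^e}$.

For (i), extend $v$ to a basis $v,v'$ of~$\Z^2$ with $v\wedge v'=1$.
As $L$ contains~$v$ and has index~$N_L$, it is spanned by $v$
and~$N_Lv'$. So $w\in L$ if and only if $N_L\mid v\wedge w$, and
\eqref{eqn:wedge} applies.

For (ii), let $p^e$ exactly divide~$N$, and put
$t=a_p+a_{p^2}p+\dots+a_{p^e}p^{e-1}$, reading $\infty$ as~$0$. Let
$v_p=(1,t)$ if $a_p=\infty$, and $v_p=(t,1)$ otherwise; this vector
has the required digits at $p,\dots,p^e$. By the Chinese Remainder
Theorem there is $z\in\Z^2$ with $z\equiv v_p\pmod{p^e}$ for each
$p\mid N$. Then $z=gw$ with $w$ primitive and $g$ prime to~$N$. Hence
$p^e\mid v_p\wedge w$ for each $p\mid N$, and $w$ has the required
digits by~\eqref{eqn:wedge}.
\end{proof}

\begin{example}
The primitive vectors with $\delta_2=0$, $1$ and~$\infty$ are those
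satisfying $2\mid x$, $2\mid x-y$ and $2\mid y$ respectively. These
three conditions define the three lattices of index~$2$, which form a
covering of size $3=1+G(2)$.
\end{example}

\section{The size of an irredundant covering}
\label{sec:bound}
We can now prove Theorem~\ref{thm:A}.

\begin{theorem}\label{thm:main}
Suppose that $\C$ is an irredundant covering with $\lcm(\C)=N$. For
each divisor $D\ne N$ of~$N$, the set $\C^*=\{L\in\C: N_L\nmid D\}$
satisfies
\[
|\C^*|\ge 1+G(N)-G(D).
\]
Moreover $|\C|\ge1+G(N)$.
\end{theorem}

\begin{proof}
The last assertion is trivial if $N=1$, and otherwise follows by
taking $D=1$. So fix~$D$, and note that $\C^*$ is not empty, because
$D\ne N$.

Let $Q$ be the set of prime powers which divide~$N$ but not~$D$. Let
$V$ be the real vector space of families $u=(u_q)_{q\in Q}$ of
functions $u_q\colon S_q\to\R$ with $\sum_{a\in S_q}u_q(a)=0$ for
each~$q$. By~\eqref{eqn:G},
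\[
\dim V=G(N)-G(D).
\]
For each $L\in\C$ choose a primitive vector $v_L\in L$, and define a
linear form on~$V$ by
\[
\lambda_L(u)=\sum_{q\in Q,\ q\mid N_L}u_q\bigl(\delta_q(v_L)\bigr).
\]
This form is zero when $L\notin\C^*$, as the sum is then empty.

Suppose, for a contradiction, that $|\C^*|\le\dim V$. Fix
$L_0\in\C^*$. The equations $\lambda_L(u)=0$ for
$L\in\C^*\setminus\{L_0\}$ are fewer than $\dim V$ in number, so they
have a solution $u\ne0$. Replacing $u$ by~$-u$ if
$\lambda_{L_0}(u)>0$, we obtain
\begin{equation}\label{eqn:nonpositive}
\lambda_L(u)\le0\qquad\text{for all }L\in\C.
\end{equation}
Call $q\in Q$ \emph{active} if $u_q\ne0$. For each active~$q$ the
values of~$u_q$ sum to zero, so we can choose $a_q\in S_q$ with
$u_q(a_q)>0$.

Let $\C'$ consist of the lattices in~$\C$ whose index is divisible by
no active~$q$. At least one~$q$ is active, and it divides some
index~$N_L$, being a prime power dividing~$\lcm(\C)$. Thus
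$\C'\ne\C$, and by irredundancy $\C'$ misses a primitive vector~$v$.
By Lemma~\ref{lem:digits}(ii) there is a primitive vector~$w$ with
\[
\delta_q(w)=
\begin{cases}
a_q&\text{if $q$ is active,}\\
\delta_q(v)&\text{for every other $q\mid N$.}
\end{cases}
\]
Some $L\in\C$ contains~$w$, and Lemma~\ref{lem:digits}(i) gives
$\delta_q(v_L)=\delta_q(w)$ for all $q\mid N_L$. If $L\in\C'$, then
$v$ and~$w$ have the same digits at all $q\mid N_L$, so $v\in L$,
contrary to the choice of~$v$. If $L\notin\C'$, then
\[
\lambda_L(u)=\sum_{q\text{ active},\ q\mid N_L}u_q(a_q)
\]
is a nonempty sum of positive terms, contrary
to~\eqref{eqn:nonpositive}.
\end{proof}

This completes the proof of Theorem~\ref{thm:A}; the remainder of the
note consists of complements. First, the digits show that the bound is
attained for every $N$ and~$D$. The coverings used are among the
refinements constructed in~\cite[Section~5]{CK}, and correspond to
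frames in the sense of~\cite{BBMST}.

\begin{proposition}
For every $N>1$ and every divisor $D\ne N$ of~$N$, some irredundant
covering~$\C$ with $\lcm(\C)=N$ gives equality in both bounds of
Theorem~\ref{thm:main}.
\end{proposition}

\begin{proof}
List the prime powers dividing~$N$ as $q_1,\dots,q_r$, taking first
those which divide~$D$ and then the others, each group in increasing
order. The prime power divisors of $M_j=\lcm(q_1,\dots,q_j)$ are then
exactly $q_1,\dots,q_j$, and $M_j\mid D$ if and only if $q_j\mid D$.

For primitive~$v$, the lattice $\{w: M\mid v\wedge w\}$ contains~$v$
and has index~$M$. So by Lemma~\ref{lem:digits}, for each~$j$ and each
$a\in S_{q_j}\setminus\{0\}$ there is a lattice of index~$M_j$ whose
primitive vectors are those with digits $0,\dots,0,a$ at
$q_1,\dots,q_j$. Let $\C$ consist of these lattices, together with the
lattice of index~$N$ whose primitive vectors have digit~$0$ at all of
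$q_1,\dots,q_r$. Each primitive vector lies in exactly one member
of~$\C$, so $\C$ is an irredundant covering. Both counts follow
from~\eqref{eqn:G}.
\end{proof}

The next two statements are also from~\cite[Section~6]{CK}. There the
first is a step towards the theorem, whereas here it is a consequence.

\begin{corollary}
Suppose that $\C$ is an irredundant covering and that
$1\le f\le e=\ord_p(\lcm(\C))$. Then at least $1+G(p^e)-G(p^{f-1})$
lattices in~$\C$ have index divisible by~$p^f$.
\end{corollary}

\begin{proof}
Take $D=\lcm(\C)/p^{e-f+1}$ in Theorem~\ref{thm:main}.
\end{proof}

\begin{corollary}
Only finitely many irredundant coverings have a given size~$n$.
\end{corollary}

\begin{proof}
Since $p\le2^{p-1}$, such a covering has
$N=\lcm(\C)\le2^{G(N)}\le2^{n-1}$. Its members contain~$N\Z^2$, which
leaves finitely many possibilities.
\end{proof}

\section{The analogue for systems of congruences}
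\label{sec:congruences}
The proof of Theorem~\ref{thm:main} uses the arithmetic of lattices
only through their description by digits, so it applies to any product
$X=\prod_{i\in I}S_i$ of finitely many finite sets, each with at least
two elements. A \emph{box} in~$X$ is a subset obtained by fixing the
values of some of the coordinates. We obtain the following proof
of~\cite[Theorem~A.1]{BBMST}.

\begin{proposition}\label{prop:boxes}
Let $\C$ be an irredundant covering of~$X$ by boxes, and let
$Q\subseteq I$ be a nonempty set of coordinates, each fixed by some
member of~$\C$. Then at least $1+\sum_{i\in Q}(|S_i|-1)$ members
of~$\C$ fix a coordinate in~$Q$.
\end{proposition}

\begin{proof}
Repeat the proof of Theorem~\ref{thm:main}, with points of~$X$ for
primitive vectors, coordinates for digits, and ``$L$ fixes~$q$'' for
``$q\mid N_L$''. Now $\C^*$ is the set of boxes fixing a coordinate
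in~$Q$, and both parts of Lemma~\ref{lem:digits} hold by definition.
\end{proof}

Finally, consider an irredundant covering of~$\Z$ by residue classes
whose moduli have least common multiple~$N$. Let the digit of an
integer at~$p^k$ be the coefficient of~$p^{k-1}$ in its $p$-adic
expansion. The digits at the $q\mid N$ identify $\Z/N\Z$ with a
product of finite sets, and a class modulo~$M\mid N$ with a box fixing
exactly the coordinates $q\mid M$. Write
$F(N)=\sum_{p}\ord_p(N)(p-1)$. For any divisor $D\ne N$ of~$N$,
Proposition~\ref{prop:boxes} shows that at least $1+F(N)-F(D)$ of the
classes have modulus not dividing~$D$. This
is~\cite[Theorem~2]{Simpson}. The difference $G(N)-F(N)$, which is the
number of primes dividing~$N$, is accounted for by the one extra
digit~$\infty$ available at each prime.

\end{document}
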